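\documentclass[aps,prx,twocolumn,raggedbottom,floatfix]{revtex4-1}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{physics}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Many-Body Localization Landscape at Infinite Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The many-body localization landscape of Balasubramanian, Liao, and Galitski confines eigenstates of interacting particles to wells on a graph in Fock space. Their argument covers the edges of the spectrum and special realizations of disorder, and it does not say how many states localize. We reach the middle of the spectrum for typical disorder, with no assumption on level statistics. The main step is a locality theorem that needs only a single well and holds even when the energy of the well lies in the bulk of the spectrum. For every $\eta>0$ we then construct bounded-degree graphs with $L$ sites on which the same two-body Hamiltonian, at half filling and small fixed hopping, has at least $2^{(1-\eta)L}$ localized eigenstates \emph{at infinite temperature}. Up to an exponentially small tail, each differs from a single configuration in the positions of at most $\eta L$ particles. Equally many product states keep their memory for all times. At weak disorder, every eigenstate below a positive energy density is localized as well. The localization survives arbitrary weak few-body perturbations that conserve particle number. A second locality theorem applies to chains, and to bars of any fixed cross-section, in a bounded potential ramp. It gives localized eigenstates within a size-independent distance of \emph{every} energy in the many-body spectrum. We do not prove localization of all eigenstates, and we do not treat cubic boxes in two or more dimensions.
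\end{abstract}

\maketitle

\section{Introduction}

Two lines of work meet in this paper. The first begins with the localization landscape of Filoche and Mayboroda~\cite{FM}, the solution of $\mathcal{H}u=1$, whose inverse acts as an effective potential~\cite{ADFJM}. Balasubramanian, Liao, and Galitski~\cite{BLG} carried this construction to Fock space. They proved Agmon inequalities and locality theorems for the many-body localization landscape (MBLL) and combined them with a convergent locator expansion. Their conclusion is a weak form of many-body localization (MBL): for suitably chosen disorder, eigenstates near the edges of the spectrum concentrate in a few wells. They left open what fraction of the Hilbert space can be localized in this way, and what happens in the middle of the band. Landscape decay estimates have since been developed for more general matrices~\cite{FMT,WZ}, but such deterministic estimates cannot exclude resonances between wells.

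The second line is the rigorous theory of MBL~\cite{GMP,BAA}, where three kinds of results are now available. First, the random XXZ chain is localized in fixed energy intervals at the bottom of its spectrum~\cite{BW,EKS,EK}. These intervals have zero energy density. Second, strongly disordered chains are localized at all energies if one assumes limited level attraction~\cite{Imbrie,DHH,Borgnia}. Without that assumption, this is known for a set of realizations whose probability is bounded below by an exponentially small number~\cite{DGHP}, and for chains with a singular distribution of weak links~\cite{Borgnia}. Third, Yin, Nandkishore, and Lucas~\cite{YNL} proved that all eigenstates below a small positive energy density are localized in weakly perturbed classical error-correcting codes with few-body checks (see also Ref.~\cite{YuWei}). Their work is the closest to ours. Its proof divides the low-energy configurations into wells and detunes the wells from one another with a weak random field, so it too is tied to the bottom of the spectrum.

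Nonthermal states in the middle of the spectrum are known in other settings. They can be embedded exactly by fine tuning~\cite{SM}, or protected to all finite orders of perturbation theory~\cite{SHN}. Doggen, Gornyi, and Polyakov~\cite{DGP} gave numerical and semiclassical evidence that a large occupied domain in a tilted chain survives for at least exponentially long times (see also Ref.~\cite{YCZ}). For a fixed number of particles, Stark localization was proved in Ref.~\cite{DHLV}.

This paper shows that landscape localization is not restricted to low energies. We use the Hamiltonian of Ref.~\cite{BLG} with independent, uniformly distributed disorder, and all our thresholds are independent of the system size. Our main result, Theorem~\ref{Th:center}, gives bounded-degree graphs with $L$ sites on which, with high probability, at least
\begin{equation}
2^{(1-\eta)L}
\end{equation}
eigenstates at the center of the band are each localized in a single well. Here $\eta>0$ is arbitrary, and the Hilbert space has dimension about $2^L$. The exponent is therefore as close as one likes to the largest possible value. At weak disorder the same graphs also exhibit the low-energy localization of Ref.~\cite{YNL}, using only a uniform two-body repulsion. Our second result, Theorem~\ref{Th:bar}, concerns physical lattices. If the potential along a chain or bar has a large but bounded total rise, localized eigenstates occur throughout the spectrum, from the ground state to the highest state.

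Both results rest on locality theorems that assume nothing about the distant parts of Fock space. Tunneling out of a well can be made much weaker than the many-body level spacing. What must then be excluded is an extremely accurate resonance with one of the exponentially many outside states. A particular shift of the on-site energies moves all outside levels faster than all inside levels, and this makes such resonances improbable.

\section{Model and the Fock-Space Graph}

We consider $N$ hard-core particles on a physical graph $\mathcal{G}_P$ with $L$ sites:
\begin{equation}\label{eq:Ham}
\mathcal{H}=-t\sum_{\langle i,j\rangle}(\sigma_i^+\sigma_j^-+\text{h.c.})+\sum_i\epsilon_i n_i+V\sum_{\langle i,j\rangle}n_in_j .
\end{equation}
Here $n_i=\sigma_i^+\sigma_i^-$ and $\epsilon_i=v_i+\omega_i$. The background $v_i$ is deterministic, and the $\omega_i$ are independent and uniform on $[0,W]$ with $W>0$. The sign of $t$ plays no role in the proofs, so frustrated graphs and spinless fermions are included. All couplings are fixed as $L$ grows. The phrase ``for large $L$'' refers to a size that may depend on them.

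The Fock-space graph $\mathcal{G}_F$ has $M=\binom{L}{N}\le 2^L$ nodes. We identify a node $\alpha$ with its set of occupied sites and write $n_i^{(\alpha)}$ for its occupation numbers. The number of displaced particles,
\begin{equation}
D(\alpha,\beta)=|\beta\setminus\alpha|,
\end{equation}
is a metric on the nodes. We write $\mathcal{H}=U+T$, where $T$ is the hopping and $U$ is diagonal with entries $U_\alpha$. More generally, $T$ may be any deterministic Hermitian matrix of \emph{range} $q$, meaning that $T_{\alpha\beta}=0$ whenever $D(\alpha,\beta)>q$. The hopping has range one.

A normalized state is \emph{$\eta$-localized at $\alpha$} if
\begin{equation}\label{eq:def}
\sum_{\beta:\,D(\alpha,\beta)>\eta L}|\psi_\beta|^2\le e^{-2L}.
\end{equation}
This is a quantitative version of the notion used in Ref.~\cite{BLG}. For $\eta<1/4$, the ball of radius $\eta L$ contains at most $2^{LH_2(2\eta)}$ nodes, where $H_2$ is the binary entropy.

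One class of physical graphs needs some further notation. A \emph{bar} consists of $\ell$ layers with $A$ sites each, so that $L=A\ell$. A chain has $A=1$. Let $x_i$ be the layer of site $i$ and $N_x$ the particle number in layer $x$. With the ramp $v_i=gx_i/\ell$, the Hamiltonian becomes
\begin{equation}\label{eq:bar}
\mathcal{H}=F\sum_{x=1}^{\ell}xN_x+\sum_{x=1}^{\ell-1}h_x,\qquad F=\frac{g}{\ell}.
\end{equation}
The term $h_x$ acts on layers $x$ and $x+1$, conserves particle number, and satisfies $\|h_x\|\le J$ for every realization. It contains the hopping, the interaction, and the disorder. For a bar cut from $\mathbb{Z}^d$ one can take $J=2A[d(|t|+|V|)+W]$. Any deterministic terms with these properties may be included in $h_x$. The total rise $g$ is independent of $\ell$, so the potential is bounded and the energy is extensive.

\section{Agmon Estimates at Arbitrary Energy}

In this section we prove two decay estimates. The first describes wells in Fock space and will be used for graphs with good expansion. The second describes decay in real space and will be used for bars.

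\subsection{Wells of the MBLL}

For $t\ge0$, the MBLL is the solution of $(\mathcal{H}+K)\ket{u}=\ket{1}$, where $\ket{1}$ is the vector of ones~\cite{BLG}. Choose $K$ so large that the row sums of $\mathcal{H}+K$ are positive and differ by at most a factor of two. The inverse matrix has nonnegative entries, so the values of $u$ also differ by at most a factor of two. The defining equation then gives
\begin{equation}
0\le K+U_\alpha-\frac{1}{u_\alpha}\le 2t\deg\alpha ,
\end{equation}
where $\deg\alpha$ is the degree in $\mathcal{G}_F$. The wells we construct are much deeper than $t\deg\alpha$. They can therefore be read from either $1/u$ or $U$, and we use $U$.

An eigenstate decays both where its energy is too low and where it is too high, as is familiar from the dual landscape~\cite{dual}. The following elementary bound covers both cases.

\begin{lemma}\label{L:agmon}
Let $\psi$ be a normalized eigenstate with energy $E$, and let $T$ have range $q$. Given a set of nodes $\mathcal{A}_0$, let $\mathcal{A}_j$ be the set of nodes within distance $jq$ of it, and let $P_j$ project onto $\mathcal{A}_j$. If $|U_\beta-E|\ge\Delta$ on $\mathcal{A}_{s-1}$, then
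\begin{equation}
\|P_0\psi\|\le\left(\|T\|/\Delta\right)^s .
\end{equation}
\end{lemma}
\begin{proof}
The eigenvalue equation gives $(U-E)P_j\psi=-P_jTP_{j+1}\psi$. Hence $\Delta\|P_j\psi\|\le\|T\|\,\|P_{j+1}\psi\|$ for $j<s$, and we iterate.
\end{proof}

Let $R$ and $s$ be positive integers. The \emph{core} around $\alpha$ is the set of nodes with $D(\alpha,\beta)\le sq$. The \emph{shell} is the set with $|D(\alpha,\beta)-R|\le sq$. We say that $\alpha$ is the center of an \emph{$(R,s,\Delta)$-well} if
\begin{equation}\label{eq:well}
\min_{\rm shell}U-\max_{\rm core}U\ge2\Delta .
\end{equation}
Every energy is then at distance at least $\Delta$ from all values of $U$ on the core, or from all values on the shell. The definition does not involve the position of the well in the spectrum.

\subsection{Decay in Real Space}

A ground state on a ramp fills the lowest layers, apart from a transition region. Quantum fluctuations in that region can be extensive. We therefore estimate occupation numbers directly, using a lattice version of the pull-through formula~\cite{BFS}.

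Write $h=\sum_xh_x$. The commutator $[h,\sigma_i^-]$ has norm at most $4J$, acts on at most three layers, and lowers their particle number by one. It thus annihilates the state in which these layers are empty. The projection onto the complement of that state is bounded by the sum of at most $3A$ operators $n_j$. The same reasoning applies to $\sigma_i^+$ and full layers. Since $4\sqrt3<7$, every vector $\chi$ satisfies
\begin{equation}\label{eq:comm}
\|[h,\sigma_i^\pm]\chi\|\le7\sqrt{A}\,J\max_{j:\,|x_j-x_i|\le1}\|\sigma_j^\pm\chi\| .
\end{equation}

\begin{lemma}\label{L:real}
Restrict Equation~\eqref{eq:bar} to $\ell'\le\ell$ consecutive layers, renumbered from $1$, and let $\phi$ be a normalized ground state with $mA$ particles, $1\le m\le\ell'$. Let $\theta>0$, let $w\ge\theta\ell$ be an integer, and suppose that
\begin{equation}\label{eq:rho}
\varrho:=\frac{7\sqrt{A}\,J}{\theta g}\le\sqrt{\theta}.
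\end{equation}
Then $\|\sigma_i^-\phi\|\le\varrho^{w}$ if $x_i>m+4w$, and $\|\sigma_i^+\phi\|\le\varrho^{w}$ if $x_i\le m-4w$. The highest state obeys the same bounds with the order of the layers reversed.
\end{lemma}
\begin{proof}
Let $H$ be the restricted Hamiltonian. Let $E_0$ and $E_0'$ be its ground energies with $mA$ and $mA-1$ particles. For the first bound we may assume $m+4w<\ell'$.

We begin by estimating $\mu=E_0-E_0'$. Let $\chi$ be a normalized ground state with $mA-1$ particles. The first $m+w$ layers contain at least $wA$ holes on at most $\ell A$ sites. Some site $j$ among them therefore has $\|\sigma_j^+\chi\|^2\ge\theta$. We have
\begin{equation}\label{eq:add}
H\sigma_j^+\chi=(E_0'+Fx_j)\sigma_j^+\chi+[h,\sigma_j^+]\chi .
\end{equation}
Using $\sigma_j^+\chi$ as a trial state gives
\begin{equation}
\mu\le F(m+w)+\frac{4J}{\sqrt\theta}\le F(m+2w),
\end{equation}
where the last step uses $Fw\ge\theta g$ and Equation~\eqref{eq:rho}.

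Next we remove a particle from $\phi$:
\begin{equation}
(H-E_0+Fx_i)\,\sigma_i^-\phi=[h,\sigma_i^-]\phi .
\end{equation}
On states with $mA-1$ particles, the operator in parentheses is at least $Fx_i-\mu$. This is at least $\theta g$ when $x_i\ge m+3w$. Set $\rho_y=\max_{x_i\ge y}\|\sigma_i^-\phi\|$. Equation~\eqref{eq:comm} yields $\rho_y\le\varrho\,\rho_{y-1}$ for $y\ge m+3w$. Iteration proves the first bound.

Exchanging particles with holes and reversing the layers preserves the form of $H$, up to a constant at fixed particle number. This gives the second bound. Reversing the layers also brings $-H$ to the same form, which gives the statement about the highest state.
\end{proof}

\section{Locality Theorems for Typical Disorder}

Decay through a barrier does not by itself localize an eigenstate, which could still have weight on both sides. The locality theorems of Ref.~\cite{BLG} accordingly allow it to spread over all resonant wells. We now show that typical disorder prevents this. Detuning by a random field was used between low-energy wells in Ref.~\cite{YNL}, and shifting many potentials together is a standard device in Wegner estimates~\cite{Stollmann}. Here we detune one well from the whole remainder of Fock space.

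\begin{theorem}\label{Th:I}
{\bf (Locality theorem I):} Fix a node $\alpha$, an integer $R\ge1$, and $0<\gamma<1$, and suppose $\|T\|\le\Lambda$. Let $Q$ project onto the nodes with $D(\alpha,\beta)>R$. The following holds outside an event of probability at most $LM^2\Lambda\gamma/W$. If $\alpha$ is the center of an $(R,s,\Delta)$-well with $(\Lambda/\Delta)^s\le\gamma^2$, then every normalized eigenstate of $\mathcal{H}$ satisfies
\begin{equation}\label{eq:dich}
\min\{|\psi_\alpha|,\|Q\psi\|\}\le\gamma .
\end{equation}
\end{theorem}
\begin{proof}
Let $P=1-Q$, and let $\mathcal{H}_P$ and $\mathcal{H}_Q$ be the restrictions of $\mathcal{H}$ to the ranges of $P$ and $Q$. We first show that their spectra are separated.

Raise $\omega_i$ by $r>0$ on every site $i\notin\alpha$. This adds the diagonal matrix $rD(\alpha,\cdot)$ to $\mathcal{H}$. By the min-max principle, each ordered eigenvalue $\lambda$ of $\mathcal{H}_P$ rises by at most $Rr$. Each ordered eigenvalue $\lambda'$ of $\mathcal{H}_Q$ rises by at least $(R+1)r$. Along any line in this direction, the set where $|\lambda'-\lambda|\le\delta$ therefore has length at most $2\delta$ in the parameter $r$.

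Every point of the cube $[0,W]^L$ lies on such a line starting from one of the faces $\omega_i=0$, $i\notin\alpha$. This parametrization has unit Jacobian, so $|\lambda'-\lambda|\le\delta$ has probability at most $2\delta L/W$. There are at most $M^2/4$ pairs of eigenvalues. Taking $\delta=2\Lambda\gamma$, we find that the two spectra are more than $2\Lambda\gamma$ apart outside an event of the stated probability.

Now let $\psi$ have energy $E$. If $|U-E|\ge\Delta$ on the core, Lemma~\ref{L:agmon} gives $|\psi_\alpha|\le\gamma^2$. Otherwise, $|U-E|\ge\Delta$ on the shell, by Equation~\eqref{eq:well}. The Lemma then bounds by $\gamma^2$ the norm of $\psi$ on the nodes with $|D(\alpha,\beta)-R|\le q$. Only these nodes contribute to the right-hand sides of
\begin{align}
(\mathcal{H}_P-E)P\psi&=-PTQ\psi,\nonumber\\
(\mathcal{H}_Q-E)Q\psi&=-QTP\psi,
\end{align}
so both sides have norm at most $\Lambda\gamma^2$. The energy $E$ is more than $\Lambda\gamma$ away from at least one of the two spectra. Hence $\|P\psi\|\le\gamma$ or $\|Q\psi\|\le\gamma$.
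\end{proof}

In words, any eigenstate with appreciable amplitude at the center of the well is confined to the well. The outside states may be thermal and may have the same energy density.

Our second theorem dispenses with an energy barrier. Instead, it asks that the occupations of certain sites be frozen. The proof is an application of Wegner's spectral averaging~\cite{Wegner}.

\begin{theorem}\label{Th:II}
{\bf (Locality theorem II):} Fix a node $\alpha$, a set of sites $\Phi$, and $\delta,\zeta>0$. Let $P$ project onto the nodes that agree with $\alpha$ on $\Phi$, and let $\mathcal{H}_P$ be the restriction of $\mathcal{H}$ to these nodes. Outside an event of probability at most $2LM^2\delta/(W\zeta^2)$, every normalized eigenstate of $\mathcal{H}$ whose energy is within $\delta$ of the spectrum of $\mathcal{H}_P$ satisfies $\|(1-P)\psi\|\le\zeta$.
\end{theorem}
\begin{proof}
Subtract the scalar $\sum_{i\in\Phi}\omega_in_i^{(\alpha)}$ from $\mathcal{H}$. For $i\in\Phi$, the variable $\omega_i$ then enters only through $\pm\omega_iy_i$, where $y_i=|n_i-n_i^{(\alpha)}|$. Since $y_iP=0$, the eigenvalues $\lambda_k$ of $\mathcal{H}_P$ do not depend on these variables. Let $\Pi_k$ be the spectral projection of $\mathcal{H}$ onto $[\lambda_k-\delta,\lambda_k+\delta]$.

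Vary a single $\omega_i$ with $i\in\Phi$, and choose analytic branches $E_a$ and $\psi^{(a)}$ for the eigenvalues and eigenstates. Each $E_a$ is monotone, with $|dE_a/d\omega_i|=\langle\psi^{(a)}|y_i|\psi^{(a)}\rangle$. It crosses the fixed interval at most once, so
\begin{equation}
\int_0^W\operatorname{Tr}(y_i\Pi_k)\,d\omega_i\le2\delta M .
\end{equation}
We sum over $i$ and $k$ and use $1-P\le\sum_{i\in\Phi}y_i$. This gives
\begin{equation}
\mathbb{E}\sum_k\operatorname{Tr}[(1-P)\Pi_k]\le\frac{2LM^2\delta}{W}.
\end{equation}
The sum bounds $\|(1-P)\psi\|^2$ for every eigenstate in question, and Markov's inequality finishes the proof.
\end{proof}

\section{Localization at the Center of the Band}

To apply Theorem~\ref{Th:I}, we need a physical graph for which the repulsion creates very many wells at the average energy. In this section $v_i=0$, $V>0$, and $N=L/2$.

The graph is built from overlapping blocks of mutually repelling sites, so that each block prefers to be half filled. This is a variant of the occupation problems of Ref.~\cite{ZM}. The barriers come from unique-neighbor expansion, as in expander codes~\cite{SS}. To move the wells to the center of the band, we delete a few edges from each block. The deletion lowers the average energy, but it does not change the energy of configurations that leave the affected sites empty.

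\subsection{The Physical Graph}

Fix an integer $p\ge5$ and set
\begin{equation}
b=p(p-1),\quad k=2p+6,\quad z=kb,\quad\kappa=\frac{1}{210z^2}.
\end{equation}
Take $L=bn$ sites and mark $pn$ of them. Choose $k$ partitions of the sites, each into $n$ labeled blocks with $p$ marked and $b-p$ unmarked sites. Join two sites by an edge if they share a block in some partition and are not both marked. The degree is then at most $z-1$.

Let $X$ count the choices of two sites and two partitions such that the sites share a block in both partitions. Call a configuration \emph{balanced} if all marked sites are empty and every block holds exactly $b/2$ particles. Sums over $B$ below run over all $kn$ blocks.

\begin{lemma}\label{L:graph}
For all large $n$, the partitions can be chosen so that:

(i) the graph is connected and $X\le z^2$;

(ii) every set $S$ of at most $\kappa L$ sites satisfies
\begin{equation}\label{eq:expand}
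\sum_B(|S\cap B|-1)_+\le2|S|,
\end{equation}
where $(x)_+=\max(x,0)$;

(iii) there are at least $2^{L-1}[(b+1)4^pb^k]^{-n}$ balanced configurations.
\end{lemma}
\begin{proof}
Choose the partitions independently and uniformly. We use the planting method~\cite{ACO}. Fix a set $\alpha$ of $L/2$ unmarked sites and condition on its being balanced. The sites fall into three classes: marked, occupied, and the rest. Each block has $p$, $b/2$, and $b/2-p$ slots for these classes. The partitions remain independent, and each assigns the sites of every class uniformly to its slots. We show that (i) and (ii) hold with conditional probability at least $1/2$.

Two given sites share a block of a given partition with probability at most $1/n$. Hence $\mathbb{E}X\le z^2/4$, and $X>z^2$ has probability at most $1/4$.

Each block induces a connected subgraph. If the graph is disconnected, some union of $j$ blocks of the first partition, with $1\le j\le n/2$, is also a union of blocks of the second. For a given union, this has probability
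\begin{equation}
\binom nj\prod_{a}\binom{an}{aj}^{-1}\le\binom nj^{1-b},
\end{equation}
where $a$ runs over the three slot numbers. Summing over all unions gives at most $n^{3-b}$.

For (ii), fix a set $S$ of size $r\le\kappa L\le n/2$. Reveal the block of each of its sites in each partition, one at a time. The left side of Equation~\eqref{eq:expand} counts how many of these $kr$ steps hit a block that was hit before. Each step does so with conditional probability at most $r/(n-r)\le2r/n$. The probability that some set of size $r$ violates (ii) is thus at most
\begin{equation}
\binom Lr\binom{kr}{2r}\left(\frac{2r}{n}\right)^{2r}\le\left(\frac{e^3z^2r}{L}\right)^r\le10^{-r}.
\end{equation}
The total failure probability is at most $1/4+n^{3-b}+1/9$, which is less than $1/2$.

We now remove the conditioning. There are $C=\binom{(b-p)n}{bn/2}$ choices of $\alpha$. A given choice is balanced for one partition with probability
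\begin{equation}
\frac1C\binom{b-p}{b/2}^n\ge b^{-n}.
\end{equation}
Here we used the standard bounds $2^{aH_2(j/a)}/(a+1)\le\binom aj\le2^{aH_2(j/a)}$. Count the balanced configurations when (i) and (ii) hold, and count zero otherwise. The expected count is at least $Cb^{-kn}/2$, so some choice of partitions attains this value. Finally, $C\ge\binom{b-p}{b/2}^n$, and since $b\ge4p$,
\begin{equation}
\binom{b-p}{b/2}=\binom{b}{b/2}\prod_{j=0}^{p-1}\frac{b/2-j}{b-j}\ge\frac{2^b}{(b+1)4^p}.
\end{equation}
This proves (iii).
\end{proof}

The count in (iii) is $2^{L[1-O(p^{-1}\ln p)]}$, so the balanced configurations carry almost all of the entropy when $p$ is large. We next show that they lie at the bottom of deep wells.

For a configuration $\beta$, let $N_B$ be the number of particles in block $B$, and let $Y_B$ be the number on its marked sites. Define
\begin{equation}
f(\beta)=\sum_B\left[\frac12\left(N_B-\frac b2\right)^2-\binom{Y_B}{2}\right].
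\end{equation}
Block $B$ contains $\binom{N_B}{2}-\binom{Y_B}{2}$ edges with both ends occupied, and $\sum_BN_B=knb/2$. The total number $I(\beta)$ of such edges therefore obeys
\begin{equation}\label{eq:I}
0\le I_*+f(\beta)-I(\beta)\le z^2,\qquad I_*=kn\binom{b/2}{2}.
\end{equation}
The error accounts for edges that lie in several blocks, and it is at most $X$. Balanced configurations have $f=0$. The minimum of $f$ is $f_0=-kn\binom p2$, which is attained at the complement of any balanced configuration. We call $\alpha$ \emph{low} if $f(\alpha)\le f_0+\kappa L/64$.

\begin{lemma}\label{L:wells}
Take the graph of Lemma~\ref{L:graph}, let $W\le V$, and fix $q\ge1$. Set
\begin{equation}
R=\left\lfloor\frac{\kappa L}{4}\right\rfloor,\qquad s=\left\lfloor\frac{R}{8zq}\right\rfloor,\qquad\Delta=\frac{VR}{4}.
\end{equation}
For large $L$ and every realization of disorder, each balanced or low configuration is the center of an $(R,s,\Delta)$-well.
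\end{lemma}
\begin{proof}
Let $D=D(\alpha,\beta)\le\kappa L/2$. Let $S$ be the set of $2D$ sites where $\alpha$ and $\beta$ differ. By Equation~\eqref{eq:expand}, the blocks that meet $S$ at least twice account for at most $4|S|$ of the $k|S|$ incidences between $S$ and blocks. At least $2(k-4)D$ blocks therefore meet $S$ exactly once. In each of them, $N_B$ changes by one.

Suppose that $\alpha$ is balanced. In $\beta$ we have $Y_B\le\min(p,|S\cap B|)$, and so $\binom{Y_B}{2}\le\frac p2(|S\cap B|-1)_+$. Using Equation~\eqref{eq:expand} again,
\begin{equation}
f(\beta)-f(\alpha)\ge(k-4)D-2pD=2D .
\end{equation}

Suppose instead that $\alpha$ is low. Let $a_\beta$ be the vector with entries $N_B-b/2$ in configuration $\beta$. Then $\|a_\alpha\|^2/2\le\kappa L/64$, and
\begin{align}
f(\beta)-f_0&\ge\tfrac12\|a_\beta\|^2\ge\tfrac14\|a_\beta-a_\alpha\|^2-\tfrac12\|a_\alpha\|^2\nonumber\\
&\ge2D-\kappa L/64 .
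\end{align}

In both cases $f(\beta)-f(\alpha)\ge2D-\kappa L/32$. The disorder energy changes by at most $WD\le VD$. Together with Equation~\eqref{eq:I}, this gives
\begin{equation}
U_\beta-U_\alpha\ge V\left(D-\kappa L/32-z^2\right).
\end{equation}
On the shell, $7R/8\le D\le9R/8$, so $U_\beta-U_\alpha\ge5VR/8$ for large $L$. Moving one particle raises $U$ by at most $Vz$, so $U_\beta-U_\alpha\le VR/8$ on the core. These two bounds give Equation~\eqref{eq:well}.
\end{proof}

\subsection{Persistence of Localization with Hopping}

Let $\overline{E}=\operatorname{Tr}\mathcal{H}/M$ be the energy at infinite temperature, and let $E_{\min}$ be the ground energy. We can now state our main result.

\begin{theorem}\label{Th:center}
For every $\eta>0$ there are constants $t_0,c_0>0$ and a sequence of connected graphs of bounded degree, with $L\to\infty$, for which the following holds. Consider Equation~\eqref{eq:Ham} at half filling, with $v_i=0$, $|t|\le t_0V$, and $0<W\le V$. For large $L$, with probability at least $1-L^{-7}$:

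(a) Every orthonormal eigenbasis contains at least $2^{(1-\eta)L}$ states that are $\eta$-localized and have energies in the window
\begin{equation}\label{eq:window}
|E-\overline{E}|\le2V\sqrt{L\ln L}.
\end{equation}

(b) There are at least $2^{(1-\eta)L}$ configurations $\alpha$, with $U_\alpha$ in this window, such that $e^{-i\mathcal{H}\tau}\ket{\alpha}$ is $\eta$-localized at $\alpha$ for all times $\tau$.

(c) If also $W\le t_0V$, then every eigenstate with $E\le E_{\min}+c_0VL$ is $\eta$-localized.

For any fixed $q$, the constant $t_0$ can be chosen so that these statements remain true when the hopping is replaced by any $T$ of range $q$ with $\|T\|\le t_0VL$. The window is then widened by $3\|T\|$ on each side.
\end{theorem}
\begin{proof}
Choose $p$ so large that $\kappa\le\eta$ and that Lemma~\ref{L:graph} gives at least $2^{(1-\eta/2)L}$ balanced configurations for large $L$.

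Both the hopping and the general perturbation have norm at most $\Lambda=t_0zVL$. For large $L$, the parameters of Lemma~\ref{L:wells} satisfy $\Lambda/\Delta\le17t_0z/\kappa$ and $s\ge\kappa L/(33zq)$. We can therefore fix $t_0$, independently of $L$, so that $(\Lambda/\Delta)^s\le e^{-8L}$.

Apply Theorem~\ref{Th:I} with $\gamma=e^{-4L}$ to all balanced and low configurations. Since $M\le2^L$, the total failure probability is at most $L\,8^Le^{-4L}\Lambda/W\le e^{-L}$. Outside this event, Equation~\eqref{eq:dich} has two consequences for each such $\alpha$. First, any eigenstate with $|\psi_\alpha|^2\ge1/(4M)$ is $\eta$-localized at $\alpha$. Second, expanding $\ket{\alpha}$ in an eigenbasis gives
\begin{equation}\label{eq:dyn}
\sup_\tau\|Qe^{-i\mathcal{H}\tau}\ket{\alpha}\|\le\sum_\psi|\psi_\alpha|\,\|Q\psi\|\le Me^{-4L}.
\end{equation}

We next locate the balanced configurations in the spectrum. Because $\binom p2=b/2$, the number of edges in $\mathcal{G}_P$ is
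\begin{equation}
kn\left[\binom b2-\binom p2\right]+O(1)=4I_*+O(1).
\end{equation}
In a uniformly random configuration, both ends of an edge are occupied with probability $1/4+O(1/L)$. The average of $I$ is thus $I_*+O(1)$. By Equation~\eqref{eq:I}, every balanced $\alpha$ satisfies
\begin{equation}
U_\alpha-\frac{\operatorname{Tr}U}{M}=\sum_i\omega_i\left(n_i^{(\alpha)}-\frac12\right)+O(V).
\end{equation}
The sum has mean zero. By Hoeffding's inequality, its absolute value exceeds $W\sqrt{L\ln L}$ with probability at most $2L^{-8}$. By Markov's inequality, with probability at least $1-4L^{-8}$ this bound is respected by at least half of the balanced configurations. Call these \emph{central}. The hopping is traceless, and in general $|\overline{E}-\operatorname{Tr}U/M|\le\|T\|$. Equation~\eqref{eq:dyn} now proves (b).

For (a), let $\alpha$ be central. The norm $\|(\mathcal{H}-U_\alpha)\ket{\alpha}\|=\|T\ket{\alpha}\|$ is at most $|t|\sqrt{zL}$ for the hopping, and at most $\|T\|$ in general. By Chebyshev's inequality, eigenstates outside the window carry at most $1/4$ of the weight of $\ket{\alpha}$. Eigenstates with $|\psi_\alpha|^2<1/(4M)$ also carry at most $1/4$. Let $\mathcal{L}$ be the set of localized members of the eigenbasis inside the window. Then $\sum_{\psi\in\mathcal{L}}|\psi_\alpha|^2\ge1/2$. Summing over central $\alpha$ gives
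\begin{equation}
|\mathcal{L}|\ge\sum_{\psi\in\mathcal{L}}\ \sum_{\alpha\ \rm central}|\psi_\alpha|^2\ge\tfrac14\,2^{(1-\eta/2)L},
\end{equation}
which proves (a) for large $L$.

For (c), take $c_0=\kappa/256$. The complement of a balanced configuration is a trial state showing that $E_{\min}\le V(I_*+f_0)+WL+\Lambda$. An eigenstate has energy $E\ge V(I_*+\langle f\rangle-z^2)-\Lambda$. If $E\le E_{\min}+c_0VL$, it follows that
\begin{equation}
\langle f\rangle-f_0\le(c_0+t_0+2t_0z)L+z^2\le\frac{\kappa L}{128},
\end{equation}
after decreasing $t_0$ if necessary. By Markov's inequality, at least half of the weight of the eigenstate lies on low configurations. One of them has $|\psi_\alpha|^2\ge1/(2M)$, and the eigenstate is localized there.
\end{proof}

The density of states has variance $O(L)$. The window in Equation~\eqref{eq:window} therefore contains all but a vanishing fraction of the spectrum, and the average of $\langle n_i\rangle$ over it tends to $1/2$. In contrast, the states in (a) have
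\begin{equation}
\frac1L\sum_i\left|\langle n_i\rangle-n_i^{(\alpha)}\right|\le2\eta+o(1).
\end{equation}
They violate eigenstate thermalization at infinite temperature. The disorder is needed only to break resonances, and the ratio $W/|t|$ can be arbitrarily small.

\section{Localization Across the Spectrum of a Lattice}

The expansion used above is not available on a finite-dimensional lattice. We replace it with the two-wall picture of Ref.~\cite{DGP}. Consider a slab of fully occupied layers on the ramp of Equation~\eqref{eq:bar}. Particles at its uphill wall can only gain potential energy by leaving, and particles at its downhill wall can only lose it. The slab can melt only if the two walls exchange energy. Because particle number is conserved, this requires a hole to penetrate the slab.

Reference~\cite{DGP} considers a fixed field $F$. In our setting the field $g/\ell$ vanishes in the thermodynamic limit, and the walls may have macroscopic width. Lemma~\ref{L:real} nevertheless suppresses holes deep inside the slab exponentially in $\ell$.

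Let $N=2mA$ with $2m\le\ell$. For $m\le c\le\ell-m$, let $\alpha_c$ be the configuration that fills layers $c-m+1,\ldots,c+m$. Write $E_{\min}$ and $E_{\max}$ for the extreme eigenvalues of $\mathcal{H}$.

\begin{theorem}\label{Th:bar}
Fix $A$ and $0<\eta\le1/2$, and set $\theta=\eta/10$. Suppose that $m\ge\eta\ell$ and
\begin{equation}\label{eq:g}
g\ge\frac{7\sqrt A}{\theta}\,e^{5A/\theta}J .
\end{equation}
For large $\ell$, the following holds with probability at least $1-e^{-L}$. For every $c$, the Hamiltonian in Equation~\eqref{eq:bar} has an eigenstate that is $\eta$-localized at $\alpha_c$. Their energies $E_c$ can be chosen so that every point of $[E_{\min},E_{\max}]$ is within $4Ag$ of some $E_c$.
\end{theorem}
\begin{proof}
Set $w=\lceil\theta\ell\rceil$, so that $4w<m$ for large $\ell$. Equation~\eqref{eq:g} implies Equation~\eqref{eq:rho} and gives $\varrho^w\le e^{-5L}$. Let $\Phi$ consist of all sites except those in the $4w$ layers on either side of each wall of $\alpha_c$. Let $P$ be the projection of Theorem~\ref{Th:II}. Every node in its range is within distance $8wA\le\eta L$ of $\alpha_c$.

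We first construct an approximate eigenstate. Cut the bar in the middle of the slab by writing $\mathcal{H}=H_<+H_>+h_c$. Here $H_<$ acts on layers $1,\ldots,c$ and $H_>$ acts on the others. Take the \emph{highest} state of $H_<$ and the \emph{lowest} state of $H_>$, each with $mA$ particles. Call their energies $E_<$ and $E_>$, and let $\phi$ be their tensor product. Lemma~\ref{L:real} gives
\begin{equation}
\|(1-P)\phi\|\le\xi:=\sqrt L\,e^{-5L}.
\end{equation}
Layers $c$ and $c+1$ are full throughout the range of $P$. Number conservation then implies $h_cP=a_cP$ for a scalar $a_c$ with $|a_c|\le J$. With $\lambda_c=E_<+E_>+a_c$, we obtain
\begin{equation}
(\mathcal{H}-\lambda_c)P\phi=(E_<+E_>-H_<-H_>)(1-P)\phi .
\end{equation}
The right side has norm at most $2(g+J)L\xi$, while $\|P\phi\|\ge1/2$.

Set $\delta=8(g+J)L\xi$. It follows that $\lambda_c$ is within $\delta/2$ of an eigenvalue $E_c$ of $\mathcal{H}$, and also within $\delta/2$ of an eigenvalue of $\mathcal{H}_P$. Theorem~\ref{Th:II} with $\zeta=e^{-L}$ shows that the eigenstate with energy $E_c$ is $\eta$-localized at $\alpha_c$. Summed over $c$, the failure probability is at most $2L^24^Le^{2L}\delta/W$, which is less than $e^{-L}$ for large $L$.

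We next bound the spacing of the $\lambda_c$. Let $\chi$ be the lowest or highest state of an interval of layers. Apply $\sigma_j^\pm$ to it, with $j$ chosen to maximize $\|\sigma_j^\pm\chi\|$. As in Equation~\eqref{eq:add}, and by Equation~\eqref{eq:comm}, the mean energy changes by at most $g+7\sqrt AJ\le2g$. Using both signs, we see that the extreme energies in neighboring particle-number sectors differ by at most $2g$.

Now attach one layer to the interval at fixed total particle number. The connecting term has norm at most $J$. Without it, the new spectrum consists of spectra of the old interval with between $0$ and $A$ fewer particles, each shifted by at most $Ag$. An extreme energy therefore changes by at most $3Ag+J$. Applying this to both halves of the bar gives
\begin{equation}\label{eq:step}
|\lambda_{c+1}-\lambda_c|\le6Ag+4J\le7Ag .
\end{equation}

It remains to check the two ends of the sequence. Apply Lemma~\ref{L:real} to the ground state of the whole bar. Up to a vector of norm $\xi$, this state has its first $m+1$ layers full. On states with these layers full, the quadratic form of $\mathcal{H}$ is at least $\lambda_m$. Hence $\lambda_m\le E_{\min}+o(1)$. The same argument for the highest state gives $\lambda_{\ell-m}\ge E_{\max}-o(1)$. Together with Equation~\eqref{eq:step} and $|E_c-\lambda_c|\le\delta/2$, this proves the last claim.
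\end{proof}

The width of the spectrum is proportional to $L$ at any filling strictly between zero and one, so the Theorem gives localized eigenstates at every energy density. For the model in Equation~\eqref{eq:Ham}, the hypothesis says that the hopping, the interaction, and the random part of the potential are small compared with the total rise $g$. Their ratios to one another are unrestricted. In particular, the chain may be weakly disordered and nonintegrable. Even so, at the center of the band it has eigenstates in which the occupations of most sites are within $e^{-2L}$ of zero or one.

\section{Conclusions}

We have extended localization by the many-body landscape from the edges of the spectrum to its center, and from selected disorder to typical disorder. One well with a sufficiently wide barrier localizes eigenstates regardless of the rest of Fock space. On suitable bounded-degree graphs, a uniform two-body repulsion creates $2^{(1-\eta)L}$ such states at infinite temperature. On chains and bars, a bounded ramp creates localized states at every energy density. Neither result requires an assumption on level statistics, and both tolerate weak perturbations that conserve particle number.

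We also point out what these results do not establish. The localization is of the weak type introduced in Ref.~\cite{BLG}. A localized state may be ergodic within its small region of Fock space, and we do not construct local integrals of motion. For fixed $\eta$, the states we count may still be an exponentially small fraction of the spectrum, and we prove nothing about the remaining ones. The graphs of Theorem~\ref{Th:center} are specially constructed, and our constants are far from optimal.

Finally, Theorem~\ref{Th:bar} requires a ramp and a fixed cross-section. The tunneling amplitude in its proof is exponentially small in the length of the bar, while the level spacing is exponentially small in the volume. The argument therefore stops short of cubic boxes in two or more dimensions, where avalanches are expected to destroy conventional MBL~\cite{DRH}. Whether a local Hamiltonian on such boxes can have stable localized eigenstates at positive energy density is a question that we leave open.

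\begin{thebibliography}{99}
\bibitem{FM} M. Filoche and S. Mayboroda, Proc. Natl. Acad. Sci. USA {\bf 109}, 14761 (2012).
\bibitem{ADFJM} D. N. Arnold, G. David, M. Filoche, D. Jerison, and S. Mayboroda, Commun. Partial Differ. Equ. {\bf 44}, 1186 (2019).
\bibitem{BLG} S. Balasubramanian, Y. Liao, and V. Galitski, Phys. Rev. B {\bf 101}, 014201 (2020), arXiv:1908.05283.
\bibitem{FMT} M. Filoche, S. Mayboroda, and T. Tao, J. Math. Phys. {\bf 62}, 041902 (2021).
\bibitem{WZ} W. Wang and S. Zhang, Ann. Henri Poincar\'e {\bf 22}, 1429 (2021).
\bibitem{GMP} I. V. Gornyi, A. D. Mirlin, and D. G. Polyakov, Phys. Rev. Lett. {\bf 95}, 206603 (2005).
\bibitem{BAA} D. M. Basko, I. L. Aleiner, and B. L. Altshuler, Ann. Phys. {\bf 321}, 1126 (2006).
\bibitem{BW} V. Beaud and S. Warzel, Ann. Henri Poincar\'e {\bf 18}, 3143 (2017).
\bibitem{EKS} A. Elgart, A. Klein, and G. Stolz, J. Funct. Anal. {\bf 275}, 211 (2018).
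\bibitem{EK} A. Elgart and A. Klein, arXiv:2602.01441.
\bibitem{Imbrie} J. Z. Imbrie, J. Stat. Phys. {\bf 163}, 998 (2016).
\bibitem{DHH} W. De Roeck, A. Hannani, and F. Huveneers, arXiv:2612.37679.
\bibitem{Borgnia} D. S. Borgnia, M. Faust, A. V. Gorshkov, J. K. Jiang, W. Liu, J. E. Moore, P. Sala, L. Shou, and M. Sonner, arXiv:2612.43760.
\bibitem{DGHP} W. De Roeck, L. Giacomin, F. Huveneers, and O. Pro\'sniak, arXiv:2408.04338.
\bibitem{YNL} C. Yin, R. Nandkishore, and A. Lucas, Phys. Rev. Lett. {\bf 133}, 137101 (2024), arXiv:2405.12279.
\bibitem{YuWei} H. Yu and T.-C. Wei, arXiv:2510.14160.
\bibitem{SM} N. Shiraishi and T. Mori, Phys. Rev. Lett. {\bf 119}, 030601 (2017).
\bibitem{SHN} D. T. Stephen, O. Hart, and R. M. Nandkishore, Phys. Rev. Lett. {\bf 132}, 040401 (2024).
\bibitem{DGP} E. V. H. Doggen, I. V. Gornyi, and D. G. Polyakov, Phys. Rev. B {\bf 103}, L100202 (2021), arXiv:2012.13722.
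\bibitem{YCZ} R. Yao, T. Chanda, and J. Zakrzewski, arXiv:2101.11061.
\bibitem{DHLV} W. De Roeck, A. Hannani, A. Lerose, and N. Vandenbosch, arXiv:2602.23352.
\bibitem{dual} M. L. Lyra, S. Mayboroda, and M. Filoche, Europhys. Lett. {\bf 109}, 47001 (2015).
\bibitem{BFS} V. Bach, J. Fr\"ohlich, and I. M. Sigal, Adv. Math. {\bf 137}, 299 (1998).
\bibitem{Stollmann} P. Stollmann, Arch. Math. {\bf 75}, 307 (2000).
\bibitem{Wegner} F. Wegner, Z. Phys. B {\bf 44}, 9 (1981).
\bibitem{ZM} L. Zdeborov\'a and M. M\'ezard, Phys. Rev. Lett. {\bf 101}, 078702 (2008).
\bibitem{SS} M. Sipser and D. A. Spielman, IEEE Trans. Inf. Theory {\bf 42}, 1710 (1996).
\bibitem{ACO} D. Achlioptas and A. Coja-Oghlan, in \emph{Proceedings of the 49th IEEE Symposium on Foundations of Computer Science} (2008), p. 793.
\bibitem{DRH} W. De Roeck and F. Huveneers, Phys. Rev. B {\bf 95}, 155129 (2017).
\end{thebibliography}

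\end{document}
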